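\documentclass[11pt]{article}
\usepackage{fullpage,algorithm,algorithmic}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Light Spanners from Stochastic Decompositions:\\ A Short Proof via the Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filtser and Neiman (ESA 2018) proved that a $(t,\delta)$-decomposable metric on $n$ points has a $t(2+\eps)$-spanner with lightness $O_\eps(\frac t\delta\log^2n)$ and $O_\eps(\frac n\delta\log n\log t)$ edges. Their proof ties the distance scales together through a hierarchy of nets and an induction, and it bounds size and weight by two unrelated arguments.

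We give a short proof in which each scale is handled on its own. It rests on one inequality: the number of points needed at scale $\Delta$ is bounded in terms of only those edges of the minimum spanning tree that weigh at most $\Delta$. Summed over the scales, this inequality gives both the size and the weight. No hierarchy or induction is needed, and the factor $\log t$ does not arise.
\end{abstract}

\section{Introduction}
\subsection{Spanners}

Let $(X,d_X)$ be a metric space with $n$ points, and let $H$ be a graph on $X$ in which an edge $\{x,y\}$ weighs $d_X(x,y)$. We call $H$ an $\alpha$-\emph{spanner}, or a spanner of \emph{stretch} $\alpha$, if its shortest path distance satisfies $d_H(x,y)\le\alpha\cdot d_X(x,y)$ for all $x,y\in X$. Its cost is measured by its number of edges (\emph{sparsity}), and by its weight divided by the weight of a minimum spanning tree, or MST (\emph{lightness}).

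In an arbitrary metric, stretch $O(t)$ can be achieved with $O(n^{1+1/t})$ edges \cite{ADDJS93} and lightness $O(n^{1/t})$ \cite{CW16}. Euclidean metrics do better, whatever their dimension: Har-Peled, Indyk and Sidiropoulos \cite{HIS13} used locality sensitive hashing to obtain stretch $O(t)$ with $\tilde O(n^{1+1/t^2})$ edges.

\subsection{Stochastic Decompositions}

Filtser and Neiman \cite{FN18} isolated the property behind this improvement. A metric is $(t,\delta)$-\emph{decomposable} if, for each $\Delta$, it can be split at random into clusters of diameter at most $t\Delta$ so that any two points within distance $\Delta$ stay together with probability at least $\delta$. The main theorem of \cite{FN18} turns such decompositions into a $t(2+\eps)$-spanner with lightness $O_\eps(\frac t\delta\log^2n)$ and $O_\eps(\frac n\delta\log n\log t)$ edges.\footnote{$O_\eps$ suppresses factors polynomial in $1/\eps$. For $t<2$, the factor $\log t$ is to be read as $1$.} It applies to subsets of $\ell_p$ (see also \cite{KP25}), to doubling metrics, and to graphs of bounded genus.

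A single distance scale is easy to handle: draw $O(\frac{\log n}{\delta})$ partitions and put a star on every cluster. The difficulty is that the number of scales is not bounded in terms of $n$, so most points must be left out of most scales. In \cite{FN18} this is done with nested nets. Le and Solomon \cite{LS21} later improved the lightness for subsets of $\ell_p$, $1<p\le2$, by a general and much longer argument based on cluster hierarchies and a potential function.

\subsection{Our Results}

We prove the theorem of \cite{FN18}, without the factor $\log t$, from the triangle inequality, the cycle property of the MST, a union bound and Jensen's inequality (Theorem~\ref{thm:main}).

We put the MST into the spanner and, at scale $\Delta$, take a net with respect to distances \emph{along the tree}. Every point then reaches its net point through the tree, so the stretch is bounded directly. We include only points that have a partner at distance about $\Delta$. The tree path to such a partner has no edge heavier than $\Delta$, so the net can be paid for by the MST edges of weight at most $\Delta$ (Claim~\ref{claim:net}). The share of an edge $e$ is proportional to $w(e)/\Delta$, and these shares form a geometric series over the scales $\Delta\ge w(e)$. Table~\ref{tab:compare} compares the two proofs.

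\begin{table}[ht]
\centering
\begin{tabular}{|l|p{6.4cm}|p{5.8cm}|}
\hline
 & \textbf{Proof in \cite{FN18}} & \textbf{This proof}\\ \hline
Nets & nested across all scales & chosen separately at each scale\\ \hline
Stretch & induction over the scales & one explicit path\\ \hline
Sparsity & re-choose the star centers by their level in the hierarchy, then bound the number of levels that charge a point & sum Claim~\ref{claim:net} over the scales\\ \hline
Lightness & packing bound, with separate sums for high and low scales & the same sum, weighted by $\Delta$\\ \hline
\end{tabular}
\caption{The steps of the two proofs. Both use stars on random partitions within a scale.}\label{tab:compare}
\end{table}

Several ingredients come from earlier work. The stars and the union bound are those of \cite{HIS13,FN18}. Claim~\ref{claim:net} refines the standard bound on the size of a net by the \emph{total} MST weight \cite[Claim 1]{FN18}, and uses the same disjointness idea. Routing to representatives along the MST goes back to Chandra et al.\ \cite{CDNS92} and to Elkin and Solomon \cite{ES13}, whose transformations take a sparse spanner construction as a black box. MST edges below the current scale are used to guide cluster merging in \cite{LS22}. Krauthgamer and Petruschka \cite{KP26}, building on \cite{HIS13}, also discard points that have no nearby partner. They count the remaining points by telescoping over nested nets, and do not consider weight. A count of that kind can also avoid the factor $\log t$, so we regard this saving as a by-product. Our contribution is the truncated packing bound, and the observation that it alone does all the accounting across scales.

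\section{Preliminaries}

Throughout, $n=|X|\ge2$, and $T$ is an MST of $X$, with edge weights $w(e)$, total weight $L$ and path metric $d_T$. Thus $d_X(x,y)\le d_T(x,y)\le L$. We use the \emph{cycle property}: no edge on the path in $T$ from $x$ to $y$ is heavier than $d_X(x,y)$, since exchanging it for $\{x,y\}$ would give a lighter spanning tree.

\paragraph{Nets.}
An $r$-\emph{tree-net} of $A\subseteq X$ is an inclusion-maximal set $N\subseteq A$ whose points are at pairwise $d_T$-distance greater than $r$. By maximality, each point of $A$ is within $d_T$-distance $r$ of $N$.

\begin{claim}\label{claim:net}
Let $r,\Delta>0$, and suppose that each $z\in A$ has a partner $z'\in X$ with $r/2\le d_X(z,z')\le\Delta$. Then any $r$-tree-net $N$ of $A$ satisfies
\[
|N|\le\frac2r\sum_{e\in T:\ w(e)\le\Delta}w(e)~.
\]
\end{claim}
\begin{proof}
View each edge $e$ of $T$ as a segment of length $w(e)$. From every $z\in N$, walk a distance of exactly $r/2$ along $T$ towards $z'$. By the cycle property, these walks stay inside edges of weight at most $\Delta$. They are pairwise disjoint, because two walks that meet start within $d_T$-distance $r$ of each other. Their total length $|N|\cdot r/2$ is therefore at most the total weight of those edges.
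\end{proof}

\paragraph{Stochastic Decompositions.}
The following notion is the hypothesis of the theorem.

\begin{definition}[\cite{FN18}]
Let $t\ge1$, $\Delta>0$ and $\delta\in(0,1]$. A $(t,\Delta,\delta)$-decomposition of $X$ is a random partition of $X$ in which all clusters have diameter at most $t\Delta$, and any two points at distance at most $\Delta$ share a cluster with probability at least $\delta$. The metric is $(t,\delta)$-decomposable if it has such a decomposition for each $\Delta>0$.
\end{definition}

\section{Light Spanner Construction}

The \emph{scales} are the numbers $\Delta=L/(1+\eps)^i$ for $i=0,1,2,\dots$, and sums over $\Delta$ range over these numbers. A pair $x,y$ \emph{has scale} $\Delta$ if
\[
\frac{\Delta}{1+\eps}<d_X(x,y)\le\Delta~.
\]
Each pair of distinct points has exactly one scale. Let $X_\Delta$ be the set of endpoints of the pairs of scale $\Delta$; it is empty for all but finitely many scales. Algorithm~\ref{alg:main} places stars on a tree-net of each $X_\Delta$.

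\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, a $(t,\delta)$-decomposable metric on $n$ points has a $t(2+\eps)$-spanner with lightness $O\left(\frac{t}{\eps^2\delta}\log^2n\right)$ and $O\left(\frac{n}{\eps^2\delta}\log n\right)$ edges.
\end{theorem}

\begin{algorithm}[ht]
\caption{$H=\texttt{Tree-And-Stars}(X,t,\delta,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $H=T$ and $\varphi=\lceil(2\ln n)/\delta\rceil$.
\FOR{each scale $\Delta$ with $X_\Delta\ne\emptyset$, in any order}
\STATE Choose an $\eps\Delta$-tree-net $N_\Delta$ of $X_\Delta$.
\STATE Draw $\varphi$ independent partitions from a $(t,(1+2\eps)\Delta,\delta)$-decomposition of $X$.
\STATE For each cluster $P$ of each partition, add to $H$ an arbitrary star spanning $P\cap N_\Delta$.
\ENDFOR
\RETURN $H$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
We take $\eps\le1/6$ and obtain stretch $t(2+9\eps)$; running the algorithm with $\eps/9$ then gives the theorem. Put $N_\Delta=\emptyset$ when $X_\Delta=\emptyset$.

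\paragraph{Stretch bound.}
Let $x,y$ have scale $\Delta$, and fix $\tilde x,\tilde y\in N_\Delta$ with $d_T(x,\tilde x),d_T(y,\tilde y)\le\eps\Delta$. Then $d_X(\tilde x,\tilde y)\le(1+2\eps)\Delta$, so all $\varphi$ partitions at this scale separate $\tilde x$ from $\tilde y$ with probability at most $(1-\delta)^\varphi\le n^{-2}$. Hence with probability at least $1/2$ this happens for no pair $x,y$. Fix such an outcome. Go from $x$ to $\tilde x$ in $T$, then to $\tilde y$ by at most two edges of a star, and then to $y$ in $T$. This gives
\[
d_H(x,y)\le2\eps\Delta+2t(1+2\eps)\Delta\le2t(1+3\eps)(1+\eps)\cdot d_X(x,y)\le t(2+9\eps)\cdot d_X(x,y)~.
\]

\paragraph{Sparsity bound.}
The stars at scale $\Delta$ have at most $\varphi|N_\Delta|$ edges. Each point of $X_\Delta$ has a partner at distance between $\Delta/2$ and $\Delta$, so Claim~\ref{claim:net} applies with $r=\eps\Delta$:
\begin{equation}\label{eq:key}
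|N_\Delta|\le\frac2\eps\sum_{e\in T:\ w(e)\le\Delta}\frac{w(e)}{\Delta}~.
\end{equation}
Sum over the scales and exchange the order of summation:
\[
\sum_\Delta|N_\Delta|\le\frac2\eps\sum_{e\in T}\ \sum_{\Delta\ge w(e)}\frac{w(e)}{\Delta}\le\frac2\eps\cdot n\cdot\sum_{j\ge0}(1+\eps)^{-j}\le\frac{4n}{\eps^2}~.
\]
Thus $H$ has at most $n+4\varphi n/\eps^2$ edges.

\paragraph{Lightness bound.}
A star edge at scale $\Delta$ weighs at most $2t\Delta$. At most $1+\log_{1+\eps}\frac{L}{w(e)}$ scales satisfy $\Delta\ge w(e)$, so the same exchange gives
\[
\sum_\Delta\Delta|N_\Delta|\le\frac2\eps\sum_{e\in T}w(e)\left(1+\log_{1+\eps}\frac{L}{w(e)}\right)\le\frac{2L}{\eps}\left(1+\log_{1+\eps}n\right)~.
\]
The last step is Jensen's inequality with the weights $w(e)/L$, under which $L/w(e)$ has mean $n-1$. Thus $H$ weighs at most $L+2t\varphi\sum_\Delta\Delta|N_\Delta|=O\left(\frac{t\varphi}{\eps^2}\log n\right)\cdot L$. Since $\varphi=O(\frac{\log n}{\delta})$, both bounds follow.
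\end{proof}

\section{Corollaries and Extensions}

This section is not needed for Theorem~\ref{thm:main}. It shows that the same inequality recovers the applications of \cite{FN18} to normed spaces and to doubling metrics.

\subsection{High Dimensional Normed Spaces}

When small subsets have better decompositions, \cite[Theorem 2]{FN18} gives a sharper lightness bound. To obtain it we only replace the logarithm in Jensen's inequality by a power.

\begin{theorem}\label{thm:subsets}
Let $\beta,\eps\in(0,1)$, and suppose that each nonempty subset $Y$ of an $n$-point metric $X$ is $(t,|Y|^{-\beta})$-decomposable. Then $X$ has a $t(2+\eps)$-spanner with lightness $O\left(\frac{t}{\eps^3\beta}\,n^\beta\log n\right)$ and $O\left(\frac{1}{\eps^2}\,n^{1+\beta}\log n\right)$ edges.
\end{theorem}
\begin{proof}
In Algorithm~\ref{alg:main}, draw at scale $\Delta$ only $\lceil2|N_\Delta|^\beta\ln n\rceil$ partitions, from a decomposition of $N_\Delta$ itself. The stretch argument is unchanged, and so is the edge count, with $\varphi=O(n^\beta\log n)$. The stars now weigh $O(t\log n)\cdot\sum_\Delta\Delta|N_\Delta|^{1+\beta}$ in total. By \eqref{eq:key} we have $|N_\Delta|^\beta\le\frac2\eps(L/\Delta)^\beta$. Applying \eqref{eq:key} again to the remaining factor $|N_\Delta|$,
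\[
\sum_\Delta\Delta|N_\Delta|^{1+\beta}
\le\frac4{\eps^2}\sum_{e\in T}w(e)\sum_{\Delta\ge w(e)}\left(\frac L\Delta\right)^{\beta}
\le\frac{16}{\eps^3\beta}\sum_{e\in T}w(e)\left(\frac{L}{w(e)}\right)^{\beta}
\le\frac{16}{\eps^3\beta}\cdot n^\beta L~.
\]
The second step sums a geometric series, using $1-(1+\eps)^{-\beta}\ge\eps\beta/4$. The third is Jensen's inequality for the concave function $s\mapsto s^\beta$.
\end{proof}

It is shown in \cite[Section 5]{FN18}, from known locality sensitive hash families, that for large enough $t$ an $m$-point subset of $\ell_2$ is $(t,m^{-O(1/t^2)})$-decomposable, and an $m$-point subset of $\ell_p$, for fixed $1<p<2$, is $(t,m^{-O(\log^2t/t^p)})$-decomposable. Multiplying $t$ by a constant and applying Theorem~\ref{thm:subsets} gives the following.

\begin{corollary}
Fix $p\in(1,2]$ and let $t$ be large enough. Put $\beta=1/t^2$ if $p=2$, and $\beta=\log^2t/t^p$ otherwise. Any $n$ points in $\ell_p$ have an $O(t)$-spanner with lightness $O(\frac t\beta\,n^\beta\log n)$ and $O(n^{1+\beta}\log n)$ edges.
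\end{corollary}

This lightness matches that of \cite{FN18}. The framework of \cite{LS21} removes the factor $1/\beta$, which our argument does not.

\subsection{Doubling Metrics}

A metric has doubling constant $\lambda$ if each ball can be covered by $\lambda$ balls of half its radius. Such a metric is $(O(t),\lambda^{-1/t})$-decomposable for $t\ge1$ (\cite{ABN11}; see \cite[Section 4.2]{FN18}), so Theorem~\ref{thm:main} applies.

\begin{corollary}
For $t\ge1$, an $n$-point metric with doubling constant $\lambda$ has an $O(t)$-spanner with lightness $O(t\lambda^{1/t}\log^2n)$ and $O(n\lambda^{1/t}\log n)$ edges.
\end{corollary}

\end{document}
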